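# The BKS pairing for nonlinear real polarizations of symplectic tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manoliu proved that the Blattner–Kostant–Sternberg (BKS) operators between invariant real polarizations of a symplectic torus are unitary and compose up to the Maslov–Kashiwara phase. We remove the invariance assumption. At level $k$, unitarity then holds up to $O(k^{-2})$ and the composition law up to $O(k^{-1})$, and both rates are optimal. On the 2-torus, either exact statement forces transverse polarizations to be simultaneously linear. In higher dimension, for transverse triples with two invariant members, the composition law forces linearity precisely when the index is maximal. For every other index we construct nonlinear triples that satisfy Manoliu's theorem exactly.

## 1. Results

Let $M=\mathbb R^{2g}/\Gamma$ carry a translation-invariant symplectic form $\omega$ with integral periods. A *level-$k$ bundle*, $k\ge1$, is any Hermitian line bundle $\mathcal L$ with a unitary connection of curvature $-2\pi ik\omega$.

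A *polarization* $P$ is the vertical distribution of a smooth Lagrangian fibration of $M$ with connected fibres. It need not be invariant. Its quantization $\mathcal H_P$ is the sum, over the Bohr–Sommerfeld leaves, of the spaces of parallel sections of $\mathcal L$ tensored with half-densities [Ma, §2].

A pair $P_1,P_2$ is *regular* if $P_1\cap P_2$ has constant rank and $P_1+P_2$ is integrable. This is the usual setting for the BKS operator $F_{21}:\mathcal H_{P_1}\to\mathcal H_{P_2}$, which satisfies $F_{12}=F_{21}^*$. All transverse pairs and all invariant pairs are regular.

For a pairwise regular triple, let $\tau$ be the signature of
$$\omega(v_1,v_2)+\omega(v_2,v_3)+\omega(v_3,v_1)\quad\text{on }P_1\oplus P_2\oplus P_3 .$$
The nullity of this form is $\sum_{i<j}\dim(P_i\cap P_j)$, so $\tau$ is constant on $M$.

### Previous work

Manoliu's main theorem [Ma, §§4, 6] states that
$$F_{21}^*F_{21}=I,\qquad F_{13}F_{32}F_{21}=e^{-i\pi\tau/4}I\tag{M}$$
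for invariant polarizations, a self-dual lattice and even $k$. Baier, Mourão and Nunes [BMN] proved the half-form version on the standard torus for every $k$ and all invariant nonnegative polarizations, including irrational and complex ones. Galviz [Ga] applies (M) to the tori of toral Chern–Simons theory. All these results require invariance.

For general Lagrangian fibrations, the dimension of $\mathcal H_P$ is independent of $P$ [HKY]. Leading-order overlap formulas are given in [Re], and a formal composition rule is obtained from path integrals in [CMR]. A non-unitary pairing is known on the Kepler manifold [Ra]. I know of no earlier result that determines the error in (M) for nonlinear polarizations, or decides when it vanishes.

### New results

Call a family of polarizations *linearizable* if a single symplectomorphism, onto a torus with an invariant form, makes them all invariant. Write $\langle f\rangle$ for the Liouville mean of $f$ and $\operatorname{tr}$ for the trace divided by the dimension. Put $\|A\|_2=(\operatorname{tr}A^*A)^{1/2}$, which is at most the operator norm $\|A\|$. All estimates below are uniform in $\mathcal L$.

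**Theorem A.** For pairwise regular polarizations $P_1,P_2,P_3$ there is a constant $C$ such that, for all $k\ge 1$,
$$\|F_{21}^*F_{21}-I\|\le Ck^{-2},\qquad \|F_{13}F_{32}F_{21}-e^{-i\pi\tau/4}I\|\le Ck^{-1}.$$
One can take $C=0$ when the polarizations involved are linearizable.

The last assertion recovers (M). The leading-order behaviour is what Fourier integral operator theory predicts. The next two theorems identify the errors.

**Theorem B.** For a transverse pair,
$$\lim_{k\to\infty}k^2\|F_{21}^*F_{21}-I\|_2=\frac{\langle\mathcal B^2\rangle^{1/2}}{96\pi^2},\qquad \mathcal B=2\Box K+|\mathrm{Ric}|^2-|R|^2 .$$
The curvature terms are those of the Hess connection of the pair, normalized as in §4. If $g=1$, the limit is zero if and only if the pair is linearizable.

For a pairwise transverse triple, $|\tau|\le g$ and $\tau\equiv g \pmod 2$.

**Theorem C (rigidity at maximal index).** Let $P_1,P_2,P_3$ be pairwise transverse. Suppose either that $g=1$, or that $|\tau|=g$ and two of the three are invariant. Then
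$$e^{i\pi\tau/4}\operatorname{tr}(F_{13}F_{32}F_{21})=1+\frac{i\operatorname{sgn}\tau}{48\pi k}\,E+O(k^{-2}),$$
where $E\ge0$ is an explicit sum of integrals of squares, and $E=0$ if and only if the triple is linearizable.

For such triples, an error $o(k^{-1})$ in the composition law along any sequence of levels therefore forces linearizability. Theorem C shows that the rate $k^{-1}$ is optimal in every dimension. Theorem B shows the same for $k^{-2}$: take the product of a non-linearizable pair on the 2-torus with an invariant pair.

**Theorem D (exactness at every other index).** Let $M$ be the standard torus of dimension $2g\ge4$, and let $|\tau|<g$, $\tau\equiv g\pmod 2$. There are non-linearizable, pairwise transverse triples of index $\tau$, with two invariant members, such that at every level and for every $\mathcal L$ all three BKS operators are unitary and (M) holds exactly. These triples depend on a smooth function of two variables.

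I do not settle the case $g\ge2$, $|\tau|=g$ when no two members form a linearizable pair.

Throughout, $e(t)=e^{2\pi it}$ and $\hbar=1/(2\pi k)$. The universal cover is $\tilde M$, and "periodic" means $\Gamma$-invariant.

## 2. Charts and generating functions

We use the following standard fact.

$(*)$ A coframe of closed 1-forms on a closed connected $d$-manifold integrates to a diffeomorphism from its universal cover to $\mathbb R^d$. The deck group becomes a lattice of translations.

**Lemma 1.** Every polarization $P$ has a *chart*: global coordinates $(q,p)$ on $\tilde M$ with periodic differentials and $\omega=dp\wedge dq$, such that the lifted leaves are the fibres of $q$ and their stabilizer $\Gamma_P$ acts by $p\mapsto p+\mathbb Z^g$. If $P$ is invariant, the chart can be taken linear.

*Proof.* The fibres of $M\to B$ are tori, by Arnold–Liouville. The kernel of $\pi_1(\text{fibre})\to\Gamma$ is some $\mathbb Z^j$, and the homotopy sequence shows that the universal cover of $B$ is a $K(\mathbb Z^j,2)$. It is finite dimensional, so $j=0$.

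Since $\Gamma$ is abelian, the monodromy is trivial. The differentials of the action variables [Du] therefore form a global closed coframe $dq_1,\dots,dq_g$ on $B$, and their Hamiltonian flows make $M$ a principal $\mathbb R^g/\mathbb Z^g$-bundle. By $(*)$, $B$ is a torus. Hence $\Gamma\to\pi_1B$ splits and the bundle is trivial.

Choose angle variables $\varphi_j$. The form $\omega-\sum d\varphi_j\wedge dq_j$ is closed and basic. It therefore equals $d(\sum f_jdq_j)+\frac12\sum\beta_{ij}dq_i\wedge dq_j$, with $f_j\in C^\infty(B)$ and constants $\beta_{ij}$. Put $p_j=\varphi_j+f_j+\frac12\sum_i\beta_{ij}q_i$. For invariant $P$, take $\varphi$ linear and $f_j=0$. ∎

All charts will vanish at a fixed point $o\in\tilde M$. We freely make changes $(q,p)\mapsto(Aq,{}^tA^{-1}p)$ with $A\in GL(g,\mathbb Z)$. They preserve $p\,dq$ and Lebesgue measure in $q$.

Given charts $(q^j,p^j)$ for $P_j$, define $S_{21}$ on $\tilde M$ by
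$$dS_{21}=p^2dq^2-p^1dq^1,\qquad S_{21}(o)=0 .$$
Then $S_{13}+S_{32}+S_{21}=0$.

**Lemma 2.** Let $P_1,P_2$ be regular, with intersection of rank $r$, and put $n=g-r$. We can arrange that
$$q^1=(c,y),\quad q^2=(c,x),\quad p^1=(\theta,\eta),\qquad c,\theta\in\mathbb R^r,\quad x,y,\eta\in\mathbb R^n .$$
Then $(c,x,y,\theta)$ are global coordinates. The function $S=S_{21}$ depends only on $(c,x,y)$, its second derivatives are periodic, and $\det S_{xy}$ is nowhere zero.

*Proof.* Let $Z=P_1\cap P_2$. Local first integrals of $P_1+P_2$ are functions of $q^1$, and their Hamiltonian fields span $Z$. So $Z$ is constant along each leaf of $P_1$ in the frame $\partial/\partial p^1$.

The leaves of $Z$ are compact, being components of fibres of the constant-rank map $M\to B_1\times B_2$. Thus $Z$ is a rational subspace in this frame, and by continuity it is constant on $M$. We may assume it is spanned by the Hamiltonian fields of the first $r$ components $c$ of $q^1$, and likewise of the first $r$ components $c'$ of $q^2$.

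Then $dc'=A\,dc$, where $A$ is locally a function of $c$. Both $c$ and $c'$ generate free torus actions with the same orbits. Hence $A\in GL(r,\mathbb Z)$, so $A$ is constant and we may assume $c'=c$.

The differentials of $c,x,y,\theta$ form a closed coframe, so $(*)$ applies. With $p^2=(\theta',\xi)$ we have
$$dS=\xi\,dx-\eta\,dy+(\theta'-\theta)\,dc .$$
So $S$ is independent of $\theta$ and has periodic second derivatives. Finally, $S_{yx}=-\partial\eta/\partial x$ is invertible because $(c,y,\theta,\eta)$ are also coordinates. ∎

## 3. Exact descent from $\mathbb R^g$

We show that the finite BKS matrices are exact quotients of integral operators. The method is Weil–Brezin periodization, which [BMN] use in the invariant case.

Fix a unit vector over $o$ in the lift of $\mathcal L$. Let $s_P$ be the unit section through it with $\nabla s_P=-2\pi ik\,p\,dq\,s_P$. The sections parallel along $P$ are those of the form $w(q)s_P$. If $\gamma\in\Gamma$ translates $(q,p)$ by $(a,b)$, it acts on them by
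$$(\gamma w)(q)=\epsilon_\gamma\, e(kb\cdot q)\,w(q-a),\qquad|\epsilon_\gamma|=1 .\tag{1}$$

In particular, $b\in\Gamma_P=\mathbb Z^g$ acts by $e(kb\cdot(q-q_*))$ for some $q_*$. So the lifted Bohr–Sommerfeld set is $\Sigma_P=q_*+k^{-1}\mathbb Z^g$.

Trivialize the half-densities by the square root of the parallel density of volume one. Then $\mathcal H_P$ is the space of functions on $\Sigma_P$ invariant under (1), with the $\ell^2(\Sigma_P/\Gamma)$ norm. Its dimension is $k^g\operatorname{vol}M$. The map
$$\Pi_P:\mathcal S(\mathbb R^g)\to\mathcal H_P,\qquad \Pi_Pw=\sum_{\gamma\in\Gamma/\Gamma_P}(\gamma w)|_{\Sigma_P}$$
is onto.

For a regular pair, each component of the intersection of two leaves is an orbit of the torus generated by $c$. Evaluate the BKS density [Ma, §4] on the Hamiltonian fields of the actions. Its mass on such a component is
$$k^{-n/2}|\det\{x_i,y_j\}|^{-1/2}=k^{-n/2}|\det S_{xy}|^{1/2}.$$
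Also $s_1=e(kS)s_2$. Put $\mathcal K=|\det S_{xy}|^{1/2}e(kS)$. The BKS operator is then
$$(F_{21}\psi)(c,x)=k^{-n/2}\sum_{\{y:(c,y)\in\Sigma_1\}/\Gamma_2}\mathcal K(c,x,y)\,\psi(c,y).\tag{2}$$

Define its continuous counterpart by
$$(\tilde F_{21}w)(c,x)=k^{n/2}\int_{\mathbb R^n}\mathcal K(c,x,y)\,w(c,y)\,dy .\tag{3}$$
This preserves $\mathcal S(\mathbb R^g)$, by integration by parts, since $|x|\le C(1+|c|+|y|+|S_y|)$. It commutes with $\Gamma$, because $e(kS)=(s_2,s_1)$ and $\Gamma$ preserves the Hermitian product, $\det S_{xy}$ and $dy$. A different choice of $p$ in a chart only multiplies $s_P$ by a unimodular function of $q$.

**Proposition 3.** $F_{21}\Pi_1=\Pi_2\tilde F_{21}$.

*Proof.* Fix $(c,x)\in\Sigma_2$. The group $\Gamma_0=\Gamma_1\cap\Gamma_2$ consists of the integer translations of $\theta$. It preserves $S$, and it fixes $s_2$ on the leaf $(c,x)$. So it acts trivially on the functions $w(c,\cdot)$.

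The quotient $\Gamma_1/\Gamma_0\cong\mathbb Z^n$ acts on these functions by the multipliers $e(kb\cdot(y-y_*))$, and
$$Y:=\{y:(c,y)\in\Sigma_1\}=y_*+k^{-1}\mathbb Z^n.$$
Split the sum over $\Gamma/\Gamma_2$ that defines $\Pi_2$ into sums over $\Gamma/(\Gamma_1+\Gamma_2)$ and $\Gamma_1/\Gamma_0$. Poisson summation in the latter gives
$$(\Pi_2\tilde F_{21}w)(c,x)=k^{-n/2}\sum_{\gamma\in\Gamma/(\Gamma_1+\Gamma_2)}\ \sum_{y\in Y}\mathcal K(c,x,y)(\gamma w)(c,y).$$
This double sum converges absolutely.

The group $\Gamma_2/\Gamma_0\cong(\Gamma_1+\Gamma_2)/\Gamma_1$ acts freely on $Y$. For $\delta\in\Gamma_2$, invariance of $s_2$ on the leaf gives
$$\mathcal K(c,x,\delta^{-1}y)\,w(c,\delta^{-1}y)=\mathcal K(c,x,y)\,(\delta w)(c,y).$$
Grouping $Y$ into orbits turns the double sum into (2) applied to $\Pi_1w$. ∎

For linear Darboux charts and arbitrary real Lagrangian planes, the operators (3) are the canonical intertwiners of the Schrödinger representations. They are unitary, and their triple product is $e^{-i\pi\tau/4}I$ [LV, Theorem 1.6.1]. With Proposition 3, **this proves the last assertion of Theorem A.**

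For later use, suppose that $P_2=\{dq=0\}$ and $P_j=\{dp=U_j\,dq\}$ for $j=1,3$. The definition of $\tau$ gives
$$\tau=\operatorname{signature}(U_3-U_1).\tag{4}$$

Next we descend pseudodifferential operators, as is customary for quantized torus maps [BD]. Put
$$\operatorname{Op}(\sigma)w(q)=k^g\iint e(k(q-q')\cdot p)\,\sigma(q,p)\,w(q')\,dq'dp .$$
By (1), this commutes with $\Gamma$ exactly when $\sigma$ is periodic.

**Lemma 4.** For $\sigma\in C^\infty(M)$ there is a unique operator $\hat\sigma$ on $\mathcal H_P$ with $\hat\sigma\Pi_P=\Pi_P\operatorname{Op}(\sigma)$. It satisfies
$$\|\hat\sigma\|\le C\|\sigma\|_{C^{2g+1}},\qquad \operatorname{tr}\hat\sigma=\langle\sigma\rangle+O(k^{-\infty}),\qquad\|\hat\sigma\|_2^2\to\langle|\sigma|^2\rangle .$$

*Proof.* For $\nu=(\alpha,\beta)$ in the lattice dual to $\Gamma$, the symbol $e(\alpha\cdot q+\beta\cdot p)$ gives the operator
$$W_\nu w(q)=e(\alpha\cdot q)\,w(q+\beta/k).$$
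Here $\beta\in\mathbb Z^g$, and $W_\nu$ commutes with (1). So the same formula defines a unitary operator on $\mathcal H_P$. Summing the Fourier series of $\sigma$ gives $\hat\sigma$ and the norm bound.

For $\nu'=(\alpha',\beta')$ we have $W_\nu W_{\nu'}=e(\alpha'\cdot\beta/k)W_{\nu+\nu'}$. If $0<|\nu|<\varepsilon k$, then some $\nu'$ in a fixed lattice basis has $0<|\alpha'\cdot\beta-\alpha\cdot\beta'|<k$. Conjugation by $W_{\nu'}$ multiplies $W_\nu$ by a scalar other than 1, so $\operatorname{tr}W_\nu=0$. The last two claims follow from rapid decay of the Fourier coefficients. ∎

## 4. Proofs of Theorems A and B

Let $C_b^\infty$ be the space of smooth functions that are bounded together with all their derivatives.

**Lemma 5.** Let $\Psi(t,\lambda)$, $t\in\mathbb R^d$, be real, with bounded derivatives of every order $\ge2$. Suppose $\Psi(\cdot,\lambda)$ has a critical point $t_\lambda$ and $|\partial_t\Psi|\ge\varepsilon|t-t_\lambda|$, with $\varepsilon>0$ fixed. Then the oscillatory integral
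$$k^{d/2}\int a(t,\lambda)\,e\big(k[\Psi(t,\lambda)-\Psi(t_\lambda,\lambda)]\big)\,dt$$
has its stationary phase expansion in $C_b^\infty$ of the variable $\lambda$, uniformly for $a$ in bounded subsets of $C_b^\infty$.

*Proof.* The Hessian at $t_\lambda$ has bounded inverse, so $t_\lambda$ has bounded derivatives of every positive order. Set $t=t_\lambda+s$. The phase and all its $\lambda$-derivatives are then $O(|s|^2)$.

Near $s=0$, the Morse lemma with parameters and stationary phase [Hö, §7.7] apply uniformly. Away from $s=0$, each integration by parts gains a factor $(k|s|)^{-1}$. That region contributes $O(k^{-\infty})$, with all $\lambda$-derivatives. ∎

We use the operator class of Asada and Fujiwara [AF]. Call $S(x,y)$ on $\mathbb R^g\times\mathbb R^g$ *tame* if its derivatives of order $\ge2$ are bounded and $|\det S_{xy}|$ is bounded away from zero. By Hadamard's global inverse theorem, $\chi_S:(y,-S_y)\mapsto(x,S_x)$ is a bi-Lipschitz diffeomorphism. For $b\in C_b^\infty$ put
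$$V_S[b]w(x)=k^{g/2}\int|\det S_{xy}|^{1/2}\,b\,e(kS)\,w(y)\,dy,\qquad V_S=V_S[1].$$

**Lemma 6.** Let $S_1,\dots,S_m$ be tame, with $\chi_m\cdots\chi_1=\mathrm{id}$. Assume that $\sum_j S_j$ vanishes along every orbit of this sequence of maps. Then
$$V_{S_m}[b_m]\cdots V_{S_1}[b_1]=\operatorname{Op}(\sigma),\qquad\sigma\sim\sum_{j\ge0}\hbar^j\sigma_j\quad\text{in }C_b^\infty,$$
uniformly for bounded families of $b_j$. Moreover $\sigma_0(q,p)=\zeta\prod b_j$, evaluated on the orbit of $(q,p)$. Here $\zeta I$ is the product of the operators $V$ for the quadratic parts of the $S_j$ at that orbit.

*Proof.* Applying the product to $e(kp\cdot z_0)$ shows that $\sigma(q,p)$ is an oscillatory integral in $z=(z_0,\dots,z_{m-1})$, with phase
$$\Psi=\sum_jS_j(z_j,z_{j-1})+(z_0-q)\cdot p,\qquad z_m=q .$$
This is justified by inserting expanding cutoffs and using the bounds of Lemma 5, whose hypothesis we now check.

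The orbit of $(q,p)$ gives a critical point $z^*$, with critical value zero. For general $z$, put $\delta=|\partial_z\Psi|$ and $Z_j=(z_j,-\partial_yS_{j+1}(z_{j+1},z_j))$. Then
$$|Z_0-(z_0,p)|\le\delta,\qquad|Z_j-\chi_j(Z_{j-1})|\le\delta\quad(0<j<m),$$
and $\chi_m(Z_{m-1})$ has first component $q$.

The maps $\chi_j$ are Lipschitz and compose to the identity, so $|z_0-q|\le C\delta$. Hence $|Z_0-(q,p)|\le C\delta$, and therefore $|z-z^*|\le C\delta$.

Lemma 5 now gives the expansion. Apart from the factor $\prod b_j$, its leading term depends only on the Hessians of the $S_j$ on the orbit. For quadratic phases and $b_j=1$ the leading term is exact, which identifies $\zeta$. ∎

### The composition law

Let $\mathcal F$ be the unitary Fourier transform in $c$, with kernel $k^{r/2}e(-k\theta\cdot c)$. Fourier inversion gives
$$\tilde F_{21}=V_{\hat S}\,\mathcal F,\qquad\hat S\big((c,x),(\theta,y)\big)=c\cdot\theta+S(c,x,y),\tag{5}$$
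and $\hat S$ is tame by Lemma 2.

Moreover $e^{i\pi r/4}\mathcal F$ is a product of two operators $V$ with quadratic phases. In each $c$-variable use the phases $\frac12(\theta+z)^2$ and $zc+\frac12c^2$. In each $y$-variable use $yz$ and $-zy'$.

The three resulting maps $\chi$ compose to the change of chart $(q^1,p^1)\mapsto(q^2,p^2)$. Along an orbit, their phases add up to $S_{21}$. So Lemma 6 applies to $\tilde F_{13}\tilde F_{32}\tilde F_{21}$.

Taking quadratic parts at a point gives the operators (3) for the three Lagrangian planes in the tangent space there. By the linear theorem, the leading symbol is $e^{-i\pi\tau/4}$. The full symbol is periodic because the product commutes with $\Gamma$. Proposition 3 and Lemma 4 give the second estimate of Theorem A.

### Unitarity

Let $S(x,y)$ be tame. Write $\partial_i=\partial/\partial y_i$ at fixed $x$, and set
$$G=S_{xy},\qquad\ell=\log|\det G|,\qquad C_i=G^{-1}\partial_iG,\qquad D^i=\sum_a(G^{-1})^{ia}\partial_{x_a}.$$
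The $D^i$ are the derivatives with respect to $\partial_iS$ at fixed $y$, so they commute. We sum over repeated indices. We claim that
$$V_S^*V_S=\operatorname{Op}\Big(1-\frac{\hbar^2}{24}\mathcal B+O(\hbar^3)\Big),\qquad\mathcal B:=D^iD^j\big(2\partial_i\partial_j\ell-\operatorname{Tr}C_iC_j\big).\tag{6}$$

Lemma 6 supplies the expansion, so it suffices to compute its coefficients near the critical point. The symbol at $(y,\eta)$ is
$$k^g\iint|\det G(x,y)\det G(x,y+v)|^{1/2}\,e\big(kv\cdot(\Xi+\eta)\big)\,dx\,dv,$$
where $\Xi=\int_0^1S_y(x,y+tv)\,dt$.

Following Kuranishi, replace $x$ by $\Xi$, and let $J$ be the new amplitude. Expand about the midpoint $y+v/2$:
$$\log J=\Big(\tfrac18\partial_i\partial_j\ell-\tfrac1{24}\operatorname{Tr}(G^{-1}\partial_i\partial_jG)\Big)v_iv_j+O(|v|^3).$$
Since $\operatorname{Tr}(G^{-1}\partial_i\partial_jG)=\partial_i\partial_j\ell+\operatorname{Tr}C_iC_j$, this gives
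$$J=1+\tfrac1{24}\big(2\partial_i\partial_j\ell-\operatorname{Tr}C_iC_j\big)v_iv_j+O(|v|^3).$$
The integral has the expansion $\sum_m\frac{(i\hbar)^m}{m!}(\partial_v\cdot\partial_\Xi)^mJ$, evaluated at $v=0$, $\Xi=-\eta$. This proves (6).

For a regular pair, (5) gives $\tilde F_{21}\tilde F_{21}^*=V_{\hat S}V_{\hat S}^*$. The adjoint $V_{\hat S}^*$ is again an operator $V$ with tame phase. By (6), the symbol of this product is $1+O(\hbar^2)$, and it is periodic. Descending, and exchanging the indices 1 and 2, completes the proof of **Theorem A**. ∎

### Proof of Theorem B

For a transverse pair, $\tilde F_{21}=V_S$. So (6) and Lemma 4 give the stated limit.

To identify $\mathcal B$, note that the entries of $C_i$ are $C^m_{ij}=D^m\partial_i\partial_jS$. These are Christoffel symbols of the Hess connection [He]. Define its curvature components by
$$R^{mn}_{ij}=D^nC^m_{ij},\qquad R^n_i=R^{mn}_{im}=D^n\partial_i\ell,\qquad K=R^i_i.$$
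Put $\Box=D^i\partial_i$, $|\mathrm{Ric}|^2=R^i_jR^j_i$ and $|R|^2=R^{mn}_{ij}R^{ij}_{mn}$. These contractions need not be positive.

Using $[\partial_i,D^m]=-C^m_{in}D^n$, and writing $N=C^j_{in}D^iR^n_j$, we get
$$D^iD^j\partial_i\partial_j\ell=\Box K+|\mathrm{Ric}|^2+N,\qquad D^iD^j\operatorname{Tr}C_iC_j=|R|^2+|\mathrm{Ric}|^2+2N.$$
Hence $\mathcal B=2\Box K+|\mathrm{Ric}|^2-|R|^2$.

Now let $g=1$. Then $K=\ell_{xy}/G$ and $\mathcal B=2K_{xy}/G$. If $\mathcal B=0$, then
$$\int_MK^2G\,dx\,dy=\int_MK\ell_{xy}\,dx\,dy=\int_MK_{xy}\,\ell\,dx\,dy=0 .$$
Since $G$ has constant sign, $K=0$, and so $G=a(x)b(y)$.

The integral of $|G|\,dy$ around any leaf $x=\text{const}$ is 1, because it is the period of the angle $\xi=S_x$. Thus $a$ is constant, and by symmetry so is $b$. The coordinates $(x,y)$ then linearize the pair. The converse is part of Theorem A. ∎

## 5. Proof of Theorem C

We first compute the error when the composition involves a single integration variable.

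Let $P_2,P_3$ be regular with intersection of rank $g-1$, and let $P_1$ be transverse to both. Assume that either

- (a) $g=1$, or
- (b) $P_2$ and $P_3$ are invariant, with linear charts.

Write $q^1=z$, $q^2=(c,y)$, $q^3=(c,x)$ and $p^2=(\theta,\eta)$, where $x,y,\eta$ are scalars. Define periodic vector fields and positive functions as follows.

- $X_1$ is $\partial_y$ in the coordinates $(c,y,z)$, and $\rho_1$ is the Liouville density in these coordinates.
- $X_3$ is $\partial_y$ in the coordinates $(c,x,y,\theta)$, and $\rho_3$ is the Liouville density in these coordinates.

Then $X_j$ is tangent to $P_j$. The functions $\rho_1$ and $\rho_3$ are the absolute mixed Hessian determinants of $S_{21}$ and $S_{32}$. Put
$$d_j=\operatorname{div}X_j=X_j\log\rho_j,\qquad u_j=X_j\eta,$$
$$u=u_1-u_3=\omega(X_1,X_3),\qquad t=\frac{X_1u_1-X_3u_3}{u}.$$

**Proposition 7.** The function $u$ has a constant sign $\epsilon=\pm1$, and
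$$e^{-i\pi\epsilon/4}F_{13}F_{32}F_{21}=I+i\hbar\hat\kappa+O(k^{-2})$$
in operator norm, where $\kappa\in C^\infty(M)$ satisfies
$$\langle\kappa\rangle=-\frac{\epsilon E}{24},\qquad E:=\Big\langle\frac{\big(t-\frac32(d_1+d_3)\big)^2+\frac34(d_1-d_3)^2}{|u|}\Big\rangle .\tag{7}$$

*Proof.* The kernel of $\tilde F_{32}\tilde F_{21}$ is
$$k^{(g+1)/2}\int a\,e(k\phi)\,dy,\qquad a=(\rho_1\rho_3)^{1/2},\quad\phi=S_{32}(c,x,y)+S_{21}(c,y,z).$$

Let $\bar x$ be the $x$-coordinate of the point $(c,y,z)$. By transversality of $P_1$ and $P_3$, the periodic function $\partial_y\bar x=X_1x$ has no zeros. Also
$$\phi'=\partial_yS_{32}(c,x,y)-\partial_yS_{32}(c,\bar x,y).$$
So there is a unique critical point $y^*$, where $\bar x=x$, and $|\phi'|\ge\varepsilon|y-y^*|$.

At that point $\phi=S_{31}$, $\phi''=u$ and $|u|=\rho_3|X_1x|\ne0$. Hence $a^2/|u|=\rho_1/|X_1x|$. This is the Liouville density in the coordinates $(c,x,z)$, which equals the absolute mixed Hessian determinant of $S_{31}$. Lemma 5 gives
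$$\tilde F_{32}\tilde F_{21}=e^{i\pi\epsilon/4}\,V_{S_{31}}[1+i\hbar\kappa+O(\hbar^2)],$$
with the standard first stationary phase coefficient
$$\kappa=\frac{a''}{2au}-\frac{a'\phi'''}{2au^2}-\frac{\phi''''}{8u^2}+\frac{5(\phi''')^2}{24u^3}.$$
Multiply by $V_{S_{31}}^*$, apply (6) and Lemma 6, and descend. This gives the operator expansion.

It remains to compute $\langle\kappa\rangle$. At the critical point,
$$\frac{a'}a=\frac{d_1+d_3}2,\qquad\frac{a''}a=\frac{X_1d_1+X_3d_3}2+\frac{(d_1+d_3)^2}4,$$
$$\phi'''=ut,\qquad\phi''''=X_1^2u_1-X_3^2u_3.$$
We also have
$$X_1u=u(t-d_3),\qquad\phi''''=X_1(ut)+u(X_3d_3+d_3^2).\tag{8}$$
In case (b), these identities hold because $u_3$ is constant and $d_3=0$. In case (a), use the coordinates $(y,\eta)$. There $X_j=\partial_y+u_j\partial_\eta$, $d_j=\partial_\eta u_j$ and $X_1-X_3=u\,\partial_\eta$. These relations give (8), and also $X_3u=u(t-d_1)$.

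Substitution yields
$$8u\kappa=X_1(2d_1-t)+X_3d_3+d_1^2+2d_1d_3-2d_1t-d_3t+\tfrac23t^2 .$$
Integration by parts on $M$ gives
$$\langle u^{-1}X_jf\rangle=\langle u^{-1}f\,(t-d_1-d_3)\rangle.$$
This holds for $j=1$ in both cases, and for $j=3$ in case (a). In case (b) the term $X_3d_3$ vanishes. Therefore
$$-24\langle\kappa\rangle=\Big\langle u^{-1}\big[t^2-3t(d_1+d_3)+3(d_1^2+d_1d_3+d_3^2)\big]\Big\rangle .$$
Completing the square gives (7). ∎

If a triple is linearizable, the $1/k$ term of its trace vanishes by Theorem A. So it remains to prove the expansion in Theorem C, and to show that $E=0$ implies linearizability.

### The case $g=1$

By (4), $\tau=-\epsilon$. Proposition 7 and Lemma 4 give the expansion, with $E$ as in (7).

Suppose $E=0$. Then $d_1=d_3=:d$ and $t=3d$. Hence $X_ju=2du$ for $j=1,3$, and the vector fields $|u|^{-1/2}X_j$ are divergence free. Equivalently, the periodic forms
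$$\alpha_j=|u|^{-1/2}(d\eta-u_j\,dy),\qquad j=1,3,$$
are closed.

They satisfy $\alpha_1\wedge\alpha_3=\epsilon\omega$. The kernels of $\alpha_1$, $\alpha_1-\alpha_3$ and $\alpha_3$ are $P_1$, $P_2$ and $P_3$. By $(*)$, their primitives linearize the triple.

### Two invariant members, any $g$

The trace and $\tau$ are invariant under cyclic permutations, so assume that $P_2,P_3$ are invariant. Write $P=P_1$.

The planes $P_2,P_3$ and the form $\omega$ are rational with respect to $\Gamma$. Choose linear Darboux coordinates with rational coordinate vectors, such that $P_2=\{dq=0\}$ and $P_3=\{dp=0\}$. We may take $\partial_{q_1}$ to be any nonzero rational vector $v\in P_3$.

Write $P=\{dp=U\,dq\}$. By (4) and $|\tau|=g$, the symmetric matrix $U$ is everywhere definite, of sign $\epsilon=-\operatorname{sgn}\tau$. Let $\Delta_j$ be its leading principal minors, with $\Delta_0=1$.

Interpolate between $P_2$ and $P_3$ by the invariant polarizations
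$$Q_j=\{dp_1=\dots=dp_j=dq_{j+1}=\dots=dq_g=0\},\qquad0\le j\le g .$$
Since $\Delta_j\ne0$, each $Q_j$ is transverse to $P$. So case (b) of Proposition 7 applies to $(P,Q_{j-1},Q_j)$.

For this triple, $X_1$ is a constant multiple of the vector field $Y_j\in P$ with $dq_j(Y_j)=1$ that is annihilated by $dp_1,\dots,dp_{j-1},dq_{j+1},\dots,dq_g$. Modulo $Q_{j-1}\cap Q_j$, the field $X_3$ is the same multiple of $\partial_{q_j}$. Thus $u$ is a positive constant times
$$dp_j(Y_j)=\Delta_j/\Delta_{j-1}.$$
This has the same sign $\epsilon$ for every $j$. Maximality of the index is used here, to prevent cancellation between the $g$ errors.

Let $T_j=F_{PQ_j}F_{Q_jQ_{j-1}}F_{Q_{j-1}P}$, and let $E_j\ge0$ be the corresponding integral (7).

The triple $(Q_0,Q_{j-1},Q_j)$ has index zero, since in each coordinate plane two of its members agree. Hence $F_{Q_gQ_{g-1}}\cdots F_{Q_1Q_0}=F_{32}$. Together with $F_{Q_jP}F_{PQ_j}=I+O(k^{-2})$, this gives
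$$F_{13}F_{32}F_{21}=T_g\cdots T_1+O(k^{-2}).$$
Multiplying the expansions of Proposition 7 and taking traces proves the expansion in Theorem C, with $E=\sum_jE_j$. As a coefficient of the trace, $E$ does not depend on the coordinates chosen.

Suppose $E=0$. Then $E_1=0$ for every choice of $v$. Since $d_3=0$, formula (7) forces $t=0$ for the first triple. By (8), $Y_1U_{11}=0$.

Write a lifted leaf of $P$ as a graph $p=\nabla h(q)$. The last equation says that $\partial_v^3h=0$. This holds for all rational $v$, so $h$ is quadratic and the leaf is an affine plane. Its image in $M$ is compact, so its direction is rational. The direction varies continuously with the leaf, and is therefore constant. Thus $P$ is invariant. ∎

## 6. Proof of Theorem D

The construction inserts a nonlinear phase between partial Fourier transforms. The same device appears in Diţă's construction of complex Hadamard matrices [Di].

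First let $M=\mathbb R^4/\mathbb Z^4$, with $q,p\in\mathbb R^2$ and $\omega=dp\wedge dq$. For a primitive vector $v\in\mathbb Z^2$ and any $f\in C^\infty(\mathbb R^2/\mathbb Z^2,\mathbb R)$, let $P(v,f)$ be the polarization with action variables
$$c=\det(v,q),\qquad y=v\cdot(p-\nabla f(q)).$$
It is the image of the invariant polarization $P(v,0)$ under the symplectomorphism $(q,p)\mapsto(q,p+\nabla f)$. This map preserves $Q=\{dq=0\}$. So the pair $(P(v,f),Q)$ is regular and linearizable, and its operators $\tilde F$ are unitary.

**Proposition 8.** Let $P=P(v,f)$ and $P'=P(v',f')$, with $m=\det(v,v')\ne0$. Then $P$ and $P'$ are transverse, and
$$\tilde F_{P'P}=\tilde F_{P'Q}\tilde F_{QP}.$$
If $\partial_v\partial_{v'}(f-f')\not\equiv0$, the pair is not linearizable.

*Proof.* Up to sign, the Poisson brackets of the actions are
$$\{c,c'\}=0,\qquad\{c,y'\}=m,\qquad\{y,c'\}=m,\qquad\{y,y'\}=\partial_v\partial_{v'}(f-f').$$
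The determinant of this matrix has absolute value $m^2$. So the pair is transverse, and the kernel of $\tilde F_{P'P}$ is $k|m|^{-1}(s_{P'},s_P)$, evaluated where the two lifted leaves meet.

Complete $c'$ to action variables $(c',x')$ for $Q$, with $dx'(v')=1$. Then $|\{x',y'\}|=1$, so the amplitude of $\tilde F_{P'Q}$ is 1. The same holds for $\tilde F_{QP}$. By (3),
$$(\tilde F_{P'Q}\tilde F_{QP}w)(c',y')=k\iint(s_{P'},s_Q)(s_Q,s_P)\,w(c,y)\,dy\,dx',$$
where $q$ runs along the line $\det(v',q)=c'$ and $c=\det(v,q)$. On this line $|dc|=|m|\,|dx'|$.

The intersection point of the leaves $(c,y)$ and $(c',y')$ lies in the leaf of $Q$ over this same $q$. Both inner products may be evaluated there, and their product is $(s_{P'},s_P)$. So the two kernels agree.

Finally, a linearizable pair has constant Poisson brackets between its actions. The function $\partial_v\partial_{v'}(f-f')$ has mean zero, so it is constant only if it vanishes. ∎

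Choose any family of pairwise non-parallel primitive vectors $v_i$ and arbitrary functions $f_i$. Put $P_i=P(v_i,f_i)$. Proposition 8 says that
$$\tilde F_{ji}=\tilde F_{QP_j}^{-1}\tilde F_{QP_i}.$$
So every $\tilde F_{ji}$ is unitary and every triple product is $I$. By Proposition 3, the same holds for the operators $F_{ji}$, for all $k$ and $\mathcal L$. Theorem A and $|\tau|\le2$ then give $\tau=0$, so (M) holds exactly.

For $g=2$, take $f_2=f_3=0$ and any $f_1$ with $\partial_{v_1}\partial_{v_2}f_1\not\equiv0$.

For $g>2$, take the product of this triple with $g-2$ invariant transverse triples on 2-tori, each of index $1$ or $-1$. This realizes every $\tau\equiv g\pmod 2$ with $|\tau|\le g-2$. The operators $\tilde F$ are tensor products, so they are unitary and satisfy (M). Proposition 3 transfers these identities to every level-$k$ bundle. The nonconstant Poisson bracket persists in the product, so the triple is not linearizable. ∎
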